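\documentclass[final,5p,times,twocolumn,letterpaper]{elsarticle}

\usepackage{amsmath,amssymb,bm}

\newcommand{\bb}{\bm{b}}
\newcommand{\bC}{\bm{C}}
\newcommand{\bc}{\hat{\bm{c}}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bPi}{\bm{\Pi}}
\newcommand{\bphi}{\bm{\varphi}}
\newcommand{\fnl}{f_{\rm NL}}
\newcommand{\gnl}{g_{\rm NL}}

\begin{document}

\begin{frontmatter}

\title{Gaussian curvature modes from a purely kinetic graceful exit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this Letter, we show that a higher-order kinetic term alone can convert the entropy perturbations of a slowly contracting universe into curvature perturbations, and that it can do so without generating non-gaussianity. For a quartic kinetic term with an exponential coupling, we solve the graceful exit phase on super-Hubble scales to all orders in the perturbation amplitude, including the backreaction on both scalar fields. In the limit where the conversion is well separated from smoothing and from the bounce, the curvature perturbation is a linear function of the entropy field, with a coefficient given in closed form. The parameters $\fnl$, $\gnl$ and all their higher-order analogues then vanish together with the entropy mode. We follow the solution through a class of non-singular bounces and find a sharp threshold. The curvature perturbation persists if the logarithmic slope of the coupling exceeds $\sqrt6$ in reduced Planck units. Otherwise it decays again, unless reheating intervenes.
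\end{abstract}

\end{frontmatter}

\section{Introduction}

Measurements of the cosmic microwave background show that the primordial curvature perturbation $\zeta$ is nearly scale-invariant, adiabatic and gaussian \cite{Planck6,Planck9}. Departures from gaussianity that arise on super-Hubble scales are described by expanding $\zeta$ in its gaussian part,
\begin{equation}
\label{eq:local}
\zeta=\zeta_g+\tfrac35\fnl\,\zeta_g^2+\tfrac{9}{25}\gnl\,\zeta_g^3+\dots,
\end{equation}
and the data give $\fnl=-0.9\pm5.1$ \cite{Planck9}.

If the universe was smoothed by slow contraction \cite{Robust}, these properties have to be explained in two steps. First, a kinetically coupled scalar field $\chi$ acquires nearly scale-invariant entropy fluctuations \cite{Qiu,Li,ILS,Levy}, whose bispectrum and trispectrum vanish on large scales \cite{FLM,FL}. Second, these fluctuations are converted into curvature modes. The non-gaussianity of $\zeta$ is decided in the second step.

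The usual approach is to bend the field trajectory with a potential. Working to third order, Fertig and Lehners found that efficient conversions of this kind give $|\fnl|\lesssim5$ and a negative $\gnl$ of magnitude $10^2$ to $10^3$, which they proposed as a signature of the scenario \cite{FL}. The bend can also be placed after the bounce \cite{FLMW}. A recent stable model of this type meets the bound on $\fnl$ in a numerically determined range of parameters \cite{An}. A recent braneworld model reports $\fnl\approx-0.02$ from a second-order treatment of a deformed potential wall, assuming that $\zeta$ is conserved across the bounce \cite{Sengupta}.

Ijjas and Kolevatov proposed to use instead the higher-order kinetic terms that become important during `graceful exit,' the stage between slow contraction and the bounce \cite{IK1,IK2}. In Ref.~\cite{IK2}, they integrated the linearized equations for one set of parameters and obtained curvature modes of the observed amplitude with a negligible entropy mode. Their example contains a potential for $\chi$, is linear in the perturbations, and ends before the bounce. It therefore leaves open whether kinetic terms suffice, whether the result is gaussian, and whether it survives into the expanding phase.

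In this Letter, we answer the three questions analytically for a quartic kinetic term with coupling proportional to $e^{\phi/m_2+\chi/f}$, where $\phi$ is the field that drives slow contraction. Starting from the smoothing attractor, and with no potential for $\chi$, graceful exit produces
\begin{equation}
\label{eq:main}
\zeta\to\zeta_0\equiv-\frac{\delta\chi}{2\kappa f},\qquad \kappa\equiv6+\frac{\sqrt6}{m_2}.
\end{equation}
This relation holds {\it to all orders} in $\delta\chi$, for all positive $m_2$ and $f$, and independently of the way slow contraction ends. We derive the order of the corrections, which fall as powers of the ratios of the energy scales involved. We also give $\zeta$ at intermediate times on both sides of the bounce. To our knowledge, this is the first conversion mechanism for slow contraction that has been solved non-perturbatively, with backreaction, and shown to preserve gaussianity.

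Several ingredients come from earlier work. A spatially modulated change in the equation of state generates curvature perturbations in modulated reheating \cite{DGZ,Kofman}. This idea has been applied after a bounce \cite{Battefeld} and to kinetic couplings in inflation \cite{Matsuda}. There the modulating field is treated as a spectator, whereas our $\chi$ is accelerated by the transition and can end up with most of the kinetic energy. The $\delta N$ calculation between two scaling solutions was used in Ref.~\cite{KMVW}, where it gives a logarithmic $\zeta$ and a large $\fnl$. Our exit Lagrangian is a two-field member of the scaling class of Ref.~\cite{PT}, and its first integral is the analogue of one known for exponential potentials \cite{Chimento}.

\section{Cosmological model}
\label{sec:model}

We work in reduced Planck units with the Lagrangian density
\begin{subequations}
\label{eq:action}
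\begin{align}
{\cal L}&=\tfrac12R+X+W(\phi,\chi)X^2-V(\phi),\\
X&=-\tfrac12(\partial_\mu\phi)^2-\tfrac12\Sigma_1(\phi)(\partial_\mu\chi)^2,\\
W&=\Lambda^{-4}\,\Sigma_2(\phi)\,e^{\chi/f}.
\end{align}
\end{subequations}
Slow contraction takes place at $\phi\le\phi_1$ and the conversion at $\phi\ge\phi_2>\phi_1$. In these two regions,
\begin{equation}
\label{eq:regions}
(V,\Sigma_1,\Sigma_2)=
\begin{cases}
\big(-V_0e^{\phi/M},\;e^{\phi/m},\;0\big), & \phi\le\phi_1,\\[2pt]
\big(0,\;1,\;e^{\phi/m_2}\big), & \phi\ge\phi_2.
\end{cases}
\end{equation}
The constants $V_0$, $M$, $m$, $m_2$, $f$ and $\Lambda$ are positive. Between $\phi_1$ and $\phi_2$ we allow any smooth interpolation with $V\le0$, $\Sigma_1>0$ and $\Sigma_2\ge0$.

On a flat Friedmann-Robertson-Walker (FRW) background with scale factor $a$ and Hubble parameter $H=\dot a/a$, let
\begin{equation}
u\equiv WX\ge0
\end{equation}
be the ratio of the quartic to the quadratic kinetic term. The energy density, the pressure and the momenta of $\bphi=(\phi,\chi)$ are
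\begin{subequations}
\label{eq:fluid}
\begin{gather}
\rho=(1+3u)X+V,\qquad p=(1+u)X-V,\\
\bPi=(1+2u)\,(\dot\phi,\;\Sigma_1\dot\chi).
\end{gather}
\end{subequations}
The equations of motion read
\begin{subequations}
\label{eq:eom}
\begin{gather}
\label{eq:eom_field}
\frac{d}{dt}\big(a^3\bPi\big)=a^3\frac{\partial p}{\partial\bphi},\\
\label{eq:eom_grav}
3H^2=\rho,\qquad -2\dot H=\rho+p=\bPi\cdot\dot{\bphi},
\end{gather}
\end{subequations}
where $p$ is differentiated at fixed $\dot{\bphi}$. We write the equation of state as $\epsilon\equiv\frac32(1+p/\rho)$.

For a Lagrangian $P(X,\bphi)$, short-wavelength modes along and across the trajectory have kinetic coefficients $P_{,X}+2XP_{,XX}$ and $P_{,X}$, and both have gradient coefficient $P_{,X}$ \cite{LRP}. Here the kinetic coefficients are $1+6u$ and $1+2u$. The model thus has no ghost or gradient instability, and both squared sound speeds lie between $1/3$ and $1$.

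\section{Frozen Entropy Modes from Slow Contraction}
\label{sec:slow}

For $\phi\le\phi_1$ and $\epsilon_0\equiv1/(2M^2)>3$, Eqs.~\eqref{eq:eom} have the attractor solution \cite{Li,Levy}
\begin{equation}
a\propto(-t)^{1/\epsilon_0},\qquad\phi=-2M\ln(-At),\qquad\dot\chi=0,
\end{equation}
with $A^2=V_0\epsilon_0^2/(\epsilon_0-3)$. In conformal time $\tau$, the variable $z\,\delta\chi$ with $z=a\sqrt{\Sigma_1}\propto(-\tau)^{1/2-\nu}$ has the vacuum mode functions $\frac12\sqrt{-\pi\tau}\,H^{(1)}_\nu(-k\tau)$. Their small-argument limit shows that $\delta\chi$ freezes on large scales, with tilt and amplitude
\begin{subequations}
\label{eq:spectrum}
\begin{align}
n_s-1&=3-2\nu=-\frac{2\epsilon_0}{\epsilon_0-1}\left(\frac Mm-1\right),\\
\Delta_\chi(k)&=\frac{2^{\nu}\,\Gamma(\nu)}{2^{3/2}\,\Gamma(3/2)}\,\frac{\epsilon_0-1}{\epsilon_0}\,\frac{A}{2\pi}\,(-At_k)^{M/m-1}.
\end{align}
\end{subequations}
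Here $t_k$ is the time at which $-k\tau=1$. The adiabatic modes have a very blue spectrum and are negligible on observable scales. We take these known results, and the gaussianity of $\delta\chi$ \cite{FLM,FL}, as our input.

From here on we work at leading order in spatial gradients, without expanding in the amplitude \cite{SB,ST,LMS}. Shear and spatial curvature have been removed by smoothing, so each super-Hubble patch obeys Eqs.~\eqref{eq:eom}. On the slice $\phi=\phi_1$, all patches have $\dot\chi=0$ and the same $a$, $H$ and $\dot\phi$. They differ only in the frozen value $\chi_*=\bar\chi+\delta\chi(\bm x)$. The non-linear curvature perturbation on slices of uniform density is
\begin{equation}
\label{eq:zeta_def}
\zeta=\ln a(\rho;\chi_*)-\ln a(\rho;\bar\chi).
\end{equation}
We verify in \ref{app:onset} that the patches satisfy the momentum constraint and that these slices are co-moving. Hence the variable ${\cal R}$ of Ref.~\cite{IK2} equals $-\zeta$.

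These initial data explain our choice of Lagrangian. The quartic term of Refs.~\cite{IK1,IK2} is $\frac14\Sigma_2(\partial_\mu\chi)^4$. If $V_{,\chi}=0$, the $\chi$ equation of that model is solved by $\chi=\chi_*$ at all times, even if $\Sigma_2$ is allowed to depend on $\chi$. The remaining equations then do not contain $\chi_*$, and $\zeta=0$ to all orders. Starting from the attractor, that term cannot source curvature modes without the help of a potential. By contrast, $WX^2$ exerts a force on $\chi$ even when $\dot\chi=0$.

\section{Non-linear Sourcing during Graceful Exit}
\label{sec:exit}

For $\phi\ge\phi_2$ the field space is flat, and
\begin{equation}
W=\Lambda^{-4}e^{\bb\cdot\bphi},\qquad\bb\equiv(1/m_2,\,1/f),\qquad b\equiv|\bb|.
\end{equation}
Since $\dot H+3H^2=\frac12(\rho-p)=WX^2$, Eqs.~\eqref{eq:eom} give
\begin{equation}
\label{eq:two}
\frac{d}{dt}\big(a^3\bPi\big)=\bb\,a^3WX^2,\qquad\frac{d}{dt}\big(a^3H\big)=a^3WX^2.
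\end{equation}
By the first equation, $\dot\phi$ stays positive, so the fields never leave this region. Together, the two equations show that the vector
\begin{equation}
\label{eq:C}
\bC\equiv a^3\big(\bPi-H\bb\big)
\end{equation}
is conserved.

This suffices to integrate the system. From Eqs.~\eqref{eq:fluid},
\begin{equation}
\label{eq:Q}
\epsilon=2+\frac1{1+3u},\qquad\frac{|\bPi|^2}{H^2}=\frac{6(1+2u)^2}{1+3u}\equiv Q(u).
\end{equation}
The function $Q$ increases from $Q(0)=6$, obeys $Q\le6+8u$, and behaves as $8u$ for large $u$. With $\bc\equiv\bC/|\bC|$ and the new time variable $r\equiv|\bC|/(a^3|H|)$, Eq.~\eqref{eq:C} becomes an algebraic equation for $u$,
\begin{equation}
\label{eq:u_of_r}
Q(u)=|r\,\bc\pm\bb|^2.
\end{equation}
The upper sign applies to expansion and the lower sign to contraction. Moreover,
\begin{equation}
\label{eq:flow}
\frac{d\ln r}{d\ln a}=-\frac{3u}{1+3u},\qquad\frac{d\ln(a^2|H|)}{d\ln a}=-\frac1{1+3u}.
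\end{equation}
Dividing one by the other and integrating, we find
\begin{equation}
\label{eq:E}
a^2|H|=E\,e^{-J_\pm},\qquad J_\pm(r,\bc)\equiv\int_r^\infty\frac{d\tilde r}{3\tilde r\,u(\tilde r)},
\end{equation}
where $E$ is a further constant. The solution is therefore
\begin{equation}
\label{eq:solution}
a=\frac{|\bC|}{rE}\,e^{J_\pm},\qquad|H|=\frac{r^2E^3}{|\bC|^2}\,e^{-3J_\pm}.
\end{equation}

During contraction, $\bPi$ and $\bc$ have non-negative components, so $\partial_r|r\bc-\bb|^2=2\,\bc\cdot\bPi/|H|>0$. By Eq.~\eqref{eq:flow}, $r$ and $u$ then grow without bound. The equation of state falls monotonically to $2$, and $J_-\to0$.

It remains to find how $\bC$ and $E$ depend on $\chi_*$. Let $a_2$ and $H_2$ be the values that $a$ and $H$ would have at $\phi_2$ without the quartic term. The size of that term at $\phi_2$ is measured by
\begin{equation}
\label{eq:w}
w\equiv3H_2^2\,\Lambda^{-4}e^{\phi_2/m_2+\chi_*/f}.
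\end{equation}
We assume $w\ll1$, which means that slow contraction ends well below the scale of the higher-order term. In \ref{app:onset} we show that
\begin{subequations}
\label{eq:match}
\begin{align}
\bC&=a_2^3|H_2|\,\big[(\sqrt6,\,0)+\bb+O(w)\big],\\
\ln E&=-\kappa^{-1}\ln w+{\rm const}+O(w\ln w).
\end{align}
\end{subequations}
Here and below, each error estimate also holds for every derivative with respect to $\chi_*/f$. It therefore controls the correction to each coefficient in Eq.~\eqref{eq:local}.

Up to these errors, all patches share the same $\bC$, while $E=\bar Ee^{2\zeta_0}$ with $\zeta_0$ defined in Eq.~\eqref{eq:main}. (A bar refers to the patch with $\chi_*=\bar\chi$.) According to Eq.~\eqref{eq:solution}, this change of $E$ multiplies $a$ by $e^{-2\zeta_0}$ and $H$ by $e^{6\zeta_0}$ at fixed $r$, so that
\begin{equation}
\label{eq:similar}
\ln a(H;\chi_*)=\ln\bar a\big(He^{-6\zeta_0}\big)-2\zeta_0.
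\end{equation}
Inserting this in Eq.~\eqref{eq:zeta_def} and using $d\ln a/d\ln|H|=-1/\epsilon$, we obtain our central result,
\begin{equation}
\label{eq:master}
\zeta=\int_0^{\zeta_0}T\big(He^{-6x}\big)\,dx,\qquad T\equiv\frac6{\bar\epsilon}-2=\frac{2\bar u}{1+2\bar u}.
\end{equation}
The transfer function $T$ rises from $0$ to $1$ as the quartic term takes over. Hence $\zeta\to\zeta_0$, which is Eq.~\eqref{eq:main}. The curvature perturbation inherits both the tilt and the gaussian statistics of $\delta\chi$.

The approach to this limit is explicit. We drop the bars and let a prime denote $d/d\ln|H|$, which equals $u(1+2u)^{-1}r\,d/dr$. Expanding Eq.~\eqref{eq:master} gives $\zeta_g=T\zeta_0$ and
\begin{equation}
\label{eq:fnl}
\fnl=-\frac{5T'}{T^2}=-\frac{5u'}{2u^2},\qquad\gnl=\frac{50\,T''}{3\,T^3}.
\end{equation}
By Eq.~\eqref{eq:similar}, the linear pressure perturbation at fixed density is $\delta p_{\rm nad}=-4\rho\,\epsilon'\zeta_0$. The entropy mode of Ref.~\cite{IK2} is thus
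\begin{equation}
\label{eq:S}
{\cal S}\equiv H\frac{\delta p_{\rm nad}}{\dot p}=\frac{6\,\epsilon'\,\zeta_0}{\epsilon\,(2\epsilon-3+\epsilon')}.
\end{equation}
As a check, both sides of the linear conservation law $\dot\zeta=-H\delta p_{\rm nad}/(\rho+p)$ equal $6H\epsilon'\zeta_0/\epsilon$. For large $r$ we have $u\simeq r^2/8\propto|H|$, and
\begin{equation}
\label{eq:decay}
\frac{\cal S}{\zeta}\simeq-\frac1u,\qquad\fnl\simeq-\frac5{2u},\qquad\gnl\simeq-\frac{25}{3u}.
\end{equation}
Since $1-T$ is $r^{-2}$ times an analytic function of $1/r$, all derivatives of $T$ are $O(1/u)$. Every higher non-linearity parameter therefore decays as $1/|H|$ as well.

The linearity of Eq.~\eqref{eq:main} reflects a symmetry. For $\phi\ge\phi_2$, the transformation
\begin{equation}
\label{eq:symmetry}
g_{\mu\nu}\to e^{-2\lambda}g_{\mu\nu},\quad\phi\to\phi+\sqrt{\tfrac23}\,\lambda,\quad\chi\to\chi-\tfrac13\kappa f\lambda
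\end{equation}
multiplies $W$ and the action by $e^{-2\lambda}$, so it maps solutions to solutions. It also preserves the relation $\phi=\sqrt{2/3}\,\ln|H|+{\rm const}$ obeyed by all patches before the quartic term matters. Each patch is thus a rescaled copy of any other, with $\lambda=6\zeta_0$, however strongly $\chi$ is accelerated later. The common incoming value of $a^3H$ fixes the normalization of $a$, and Eq.~\eqref{eq:similar} follows again.

The errors in Eq.~\eqref{eq:match} arise because switching on $W$ at a fixed value of $\phi$ breaks this symmetry. They can be removed by multiplying $W$ by a smooth, non-decreasing step function of the invariant $\phi+\sqrt6\,\chi/(\kappa f)$. For all patches that meet this step beyond $\phi_2$, the symmetry argument then makes Eq.~\eqref{eq:master} exact throughout the contraction.

\section{Curvature Modes after the Bounce}
\label{sec:bounce}

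Equation~\eqref{eq:master} shows that a small ${\cal S}$ at the end of graceful exit does not guarantee that $\zeta$ survives. If $u$ returns to zero during expansion, so does $\zeta$. We must therefore follow the solution through the bounce.

We consider bounces that leave the matter equations~\eqref{eq:eom_field} intact and replace Eq.~\eqref{eq:eom_grav}, in each patch, by
\begin{equation}
\label{eq:bounce}
\rho=F(\theta),\qquad6H=F_{,\theta},\qquad-2\dot\theta=\rho+p.
\end{equation}
Einstein gravity corresponds to $F=3\theta^2$. We allow any smooth $F$ that is positive on an interval $-\theta_0<\theta<0$ and equals $3\theta^2$ and $3(\theta+\theta_0)^2$ within a distance $H_B$ of the respective endpoints. As $\theta$ decreases, the universe leaves Einstein gravity at $H=-H_B$, bounces, and returns to it at $H=H_B$. The effective equations of loop quantum cosmology \cite{AS} have the form~\eqref{eq:bounce} with $F=\rho_c\sin^2(\sqrt{3/\rho_c}\,\theta)$, except that their low-density corrections are small rather than zero. Cuscuton bounces \cite{Cuscuton} likewise alter the background only through the relation between $H$ and $\rho$.

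Let $r_B\gg1$ be the value of $r$ at $H=-H_B$. In \ref{app:bounce} we show that, for every such $F$, the changes across the bounce obey
\begin{equation}
\label{eq:across}
\Delta\bC=|\bC|\,O(r_B^{-1}),\qquad\Delta\ln E=O(r_B^{-2}).
\end{equation}
The derivation of Eq.~\eqref{eq:master} used only Eqs.~\eqref{eq:solution} and \eqref{eq:match}. It therefore applies to the expanding branch too, with an additional error $O(r_B^{-1})$.

During expansion, $Q(u)=|r\bc+\bb|^2$ with $\bc\cdot\bb>0$. By Eq.~\eqref{eq:flow}, $r$ and $u$ both decrease, and at least one of them tends to zero. If $b^2\le6$, it follows that $u\to0$. If $b^2>6$, then $r\to0$ and $u$ tends to the positive root $u_\infty$ of $Q(u_\infty)=b^2$. Solving this quadratic equation gives the final curvature perturbation
\begin{equation}
\label{eq:final}
\zeta\to T_\infty\zeta_0,\quad
T_\infty=
\begin{cases}
\frac12\Big(\sqrt{9-48/b^2}-1\Big), & b^2>6,\\[2pt]
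0, & b^2\le6.
\end{cases}
\end{equation}
It is again linear in $\delta\chi$ to all orders. It survives indefinitely if and only if $m_2^{-2}+f^{-2}>6$.

In that case the final state is adiabatic. Indeed, $\bPi\to H\bb$, and $W\rho\to u_\infty(1+3u_\infty)$ fixes $\bb\cdot\bphi$ as a function of $\rho$. Patches of equal density then differ only by a field shift orthogonal to $\bb$, which is a symmetry of the Lagrangian. Any later reheating process that respects this shift conserves $\zeta$ non-linearly \cite{LMS}.

For large $b$, the time of reheating hardly matters. Suppose the scalars decay into radiation on any uniform-density slice after the bounce stage. Then $\zeta$ freezes at the value~\eqref{eq:master}, with $T_\infty\le T<1$. On this branch $0\le r\,\partial_r|r\bc+\bb|^2\le2Q$ and $Q/Q_{,u}\le1+2u$, so $0\le u'\le2u$. Since $u\ge(b^2-6)/8$, Eq.~\eqref{eq:fnl} yields
\begin{equation}
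\label{eq:fnl_bound}
-\frac{40}{b^2-6}\le\fnl\le0.
\end{equation}

As an example, take $M=m_2=0.1$, $M/m=1.017$, $f=0.02$ and $A=1.4\times10^{-4}$, and let $-At_k=e^{55}$ at the pivot scale. Then $\epsilon_0=50$, $\kappa\simeq30.5$, $b^2=2600$ and $\zeta_0\simeq-0.82\,\delta\chi$. Equations~\eqref{eq:spectrum} give
\begin{equation}
\Delta_\zeta^2\simeq2.1\times10^{-9},\qquad n_s\simeq0.965,
\end{equation}
as observed \cite{Planck6}. If the bounce stage begins at $r_B=500$, where $u\simeq2.5\times10^4$, Eqs.~\eqref{eq:fnl} and \eqref{eq:S} give at that moment
\begin{equation}
\left(\frac{\zeta}{\cal S}\right)^2\simeq5\times10^8,\qquad
\begin{aligned}
\fnl&\simeq-1\times10^{-4},\\
\gnl&\simeq-4\times10^{-4}.
\end{aligned}
\end{equation}
After the bounce, $T>0.998$ and $|\fnl|<0.016$ at all times, and $\fnl$ tends to zero. These are the values of the closed-form expressions, without the $O(w\ln w)$ and $O(r_B^{-1})$ terms, whose coefficients depend on the interpolation and on $F$.

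All of this can take place at sub-Planckian curvature. For $\phi_1=0$, slow contraction ends at $|H|=2.8\times10^{-6}$. With $|H_2|=5\times10^{-6}$ and $w=10^{-10}$, Eqs.~\eqref{eq:solution} and \eqref{eq:Jbound} give $H_B<10^{-2}$. The fractional shear density, proportional to $r^2$, grows by a factor of about $100$ during the exit. This is negligible against its suppression by about $e^{-100}$ between $t_k$ and the end of slow contraction.

\section{Conclusion}

We have solved a graceful exit phase to all orders in the amplitude of super-Hubble perturbations. A quartic kinetic term, with no potential for the entropy field, converts frozen entropy fluctuations into curvature modes. In the limit of well-separated scales, the conversion is exactly linear. The large negative trispectrum of Ref.~\cite{FL} is thus a property of the conversions studied there. Slow contraction is equally compatible with unobservably small local non-gaussianity.

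The result rests on three features of the model:
\begin{enumerate}
\item[-] a quartic term that lowers the equation of state from $3$ to $2$ at a density that depends on $\chi$;
\item[-] an exponential coupling, which makes different patches rescaled copies of one another and $\zeta$ linear in $\delta\chi$;
\item[-] a slope $b>\sqrt6$, which keeps the quartic term important after the bounce and leads to an adiabatic final state.
\end{enumerate}

Our analysis holds at leading order in gradients. We have assumed the form~\eqref{eq:bounce} for the bounce and have not examined the short-wavelength stability of the sector that produces it. Bounces driven by $\phi$ or $\chi$ themselves, as in Horndeski theories, lie outside this class. A natural next step is to look for stable bounces of that kind which respect the symmetry~\eqref{eq:symmetry}.

\appendix

\section{Evolving the patches to the onset of conversion}
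\label{app:onset}

We first check the momentum constraint. Without shear it reads $2\partial_iH+\bPi\cdot\partial_i\bphi=0$. Let $\partial_*$ be the derivative with respect to $\chi_*$ at fixed proper time since $\phi=\phi_1$, and define $D\equiv2\partial_*H+\bPi\cdot\partial_*\bphi$. From $\rho=\bPi\cdot\dot{\bphi}-p$ we have $\partial_*\rho=\dot{\bphi}\cdot\partial_*\bPi-(\partial p/\partial\bphi)\cdot\partial_*\bphi$. Equations~\eqref{eq:eom} then give
\begin{equation}
\dot D=-\partial_*\rho-3H\,\bPi\cdot\partial_*\bphi=-3HD.
\end{equation}
Since $D=0$ at $\phi_1$, it vanishes at all times. Because $2\dot H+\bPi\cdot\dot{\bphi}=0$, the constraint holds on any slicing. In particular, slices of uniform $H$ are co-moving. The same calculation applies to Eq.~\eqref{eq:bounce}, with $\partial_*\theta$ in place of $\partial_*H$.

Next we derive Eq.~\eqref{eq:match}. Written in terms of $\chi-\chi_*$, the initial value problem depends on $\chi_*$ and $\Lambda$ only through $w$. For $w=0$, $\chi$ is constant and $\dot\phi^2=6H^2-2V\ge6H^2$. Also, $d|H|/d\phi=\dot\phi/2$ grows at most linearly with $|H|$. This solution therefore reaches $\phi_2$ in finite time, with finite $H$ and with $\bPi=|H_2|(\sqrt6,0)$.

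By the smooth dependence of solutions on parameters, $a$, $H$, $\bPi$ and $\chi-\chi_*$ at $\phi_2$ are smooth functions of $w$ near $w=0$. This proves the expression for $\bC$. It also shows that the value $u_2$ of $u$ at $\phi_2$ is $w$ times a smooth function equal to $1$ at $w=0$. Note that $\Pi_\chi\ge0$, since $\partial p/\partial\chi=WX^2/f\ge0$.

To find $E$, we evaluate Eq.~\eqref{eq:E} at $\phi_2$, where $r=r_2$. Let $\bq\equiv\bPi/|H|=r\bc-\bb$ and $s\equiv\bq\cdot\bc>0$. Then
\begin{equation}
s=\sqrt{Q(u)-b^2+(\bb\cdot\bc)^2},\qquad r=s+\bb\cdot\bc,
\end{equation}
and $dQ=2s\,dr$. Changing variables from $r$ to $u$ gives
\begin{equation}
J_-(r_2)=\int_{u_2}^\infty G(u,\bc)\,\frac{du}u,\qquad G\equiv\frac{Q_{,u}}{6\,s\,r}.
\end{equation}
At $u=w=0$ we have $Q_{,u}=6$ and $sr=\bq\cdot(\bq+\bb)=\kappa$, so $s>0$ and $G=1/\kappa$ there. Hence $G$ is smooth for all $u\ge0$ and all $\bc$ near its value at $w=0$. For large $u$, $G$ and its $\bc$-derivatives are $O(1/u)$. In the decomposition
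\begin{equation}
\begin{aligned}
J_-(r_2)={}&-G(0,\bc)\ln u_2+\int_1^\infty G(u,\bc)\,\frac{du}u\\
&+\int_{u_2}^1\big[G(u,\bc)-G(0,\bc)\big]\frac{du}u,
\end{aligned}
\end{equation}
both integrals are therefore smooth functions of $w$. It follows that
\begin{equation}
\ln E=-\alpha(w)\ln w+\beta(w),\qquad\alpha(0)=1/\kappa,
\end{equation}
with $\alpha$ and $\beta$ smooth at $w=0$. A derivative with respect to $\chi_*/f$ acts as $w\,d/dw$, which preserves the order $w\ln w$ of the remainder. This completes the derivation of Eq.~\eqref{eq:match}.

For the example we also need an upper bound on $J_-$. Write $Q-6=(r-r_+)(r-r_-)$. To leading order in $w$, we have $r_+=r_2=|(\sqrt6,0)+\bb|$, $r_+-r_-=2\kappa/r_2$ and $Q(u_2)-6=6w$. Using $u\ge(Q-6)/8$ and $r\ge r_2$ in Eq.~\eqref{eq:E}, we obtain to the same order
\begin{equation}
\label{eq:Jbound}
J_-(r_2)\le\frac4{3\kappa}\ln\frac{2\kappa^2}{3r_2^2\,w}.
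\end{equation}
In the example, $r_2\simeq51.5$ and $J_-(r_2)<0.95$.

\section{Evolving $\bC$ and $E$ through the bounce}
\label{app:bounce}

Define $\eta\equiv(1+3u)^{-1/2}$ and $\bn\equiv\bPi/|\bPi|$. Equations~\eqref{eq:fluid} give
\begin{equation}
\dot{\bphi}=\eta\sqrt{2\rho}\,\bn,\qquad W\rho=\frac{1-\eta^2}{3\eta^4},
\end{equation}
and $\rho+p=\frac23(2+\eta^2)\rho$. We differentiate $W\rho$ using $\dot\rho=-3H(\rho+p)$, and project the first of Eqs.~\eqref{eq:two} orthogonally to $\bn$. Together with Eq.~\eqref{eq:bounce}, this yields
\begin{subequations}
\label{eq:system}
\begin{align}
\dot\eta&=\frac{\eta(1-\eta^2)}{4-2\eta^2}\Big[2(2+\eta^2)H-\eta\sqrt{2\rho}\;\bb\cdot\bn\Big],\\
\dot{\bn}&=\frac{\eta(1-\eta^2)}{4+2\eta^2}\sqrt{2\rho}\,\big[\bb-(\bb\cdot\bn)\,\bn\big],\\
\dot\theta&=-\tfrac13(2+\eta^2)\rho,\qquad\frac{d}{dt}\ln(\rho a^4)=-2\eta^2H.
\end{align}
\end{subequations}

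The bounce stage is a compact interval of $\theta$ on which $\rho>0$. With $\theta$ as the time variable, Eqs.~\eqref{eq:system} form a smooth system that contains neither $\chi_*$ nor $\Lambda$ and is regular at $H=0$ and at $\eta=0$. It is solved by $\eta=0$ with constant $\bn$ and $\rho a^4$. The outgoing data are therefore smooth functions of the incoming data $(\eta_B,\bn_B)$ for small $\eta_B$. To first order in $\eta_B$, we have $\eta\propto a\propto\rho^{-1/4}$, and $\rho=3H_B^2$ at both ends. Hence
\begin{equation}
\label{eq:jumps}
\Delta\ln\eta=O(\eta_B),\quad\Delta\bn=O(\eta_B),\quad\Delta\ln a=O(\eta_B^2),
\end{equation}
where each error is the indicated power times a smooth function.

At the two ends, Eqs.~\eqref{eq:C} and \eqref{eq:Q} give
\begin{equation}
\eta\,r\,\bc=\sqrt{\tfrac23}\,(2+\eta^2)\,\bn\mp\eta\,\bb.
\end{equation}
Thus $(\eta,\bn)\mapsto(1/r,\bc)$ is a smooth change of variables near $\eta=0$. Since $1/(3u)=\eta^2/(1-\eta^2)$, each $J_\pm$ is $r^{-2}$ times a smooth function of $(1/r,\bc)$. Substituting Eq.~\eqref{eq:jumps} into $\bC=a^3H_B\,r\,\bc$ and $E=a^2H_B\,e^{J_\pm}$ proves Eq.~\eqref{eq:across}. The errors depend on $\chi_*$ only through $\bc$ and $r_B$. By Eqs.~\eqref{eq:solution} and \eqref{eq:match}, each derivative of $\bc$ and $\ln r_B$ with respect to $\chi_*/f$ is bounded, so the estimates hold for all derivatives.

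Finally, the errors in $\bC$ and $E$ are not amplified in the two limits where $\zeta$ is non-zero. As $r\to\infty$, we have $\ln a+\frac12\ln|H|\to\frac12\ln E$. As $r\to0$ with $b^2>6$, the combination $J_++(\ln r)/(3u_\infty)$ is smooth at $r=0$. By Eq.~\eqref{eq:solution}, $\ln a+\ln H/\epsilon(u_\infty)$ then tends to a smooth function of $\bc$ plus a linear function of $\ln|\bC|$ and $\ln E$.

\end{document}
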